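# One layer of pair-correlated shadows attains the exact ground state energy and vacancy formation energy of solid para-H₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow wave function (SWF) used for solid para-hydrogen gives an energy 1.25 K per molecule above the diffusion Monte Carlo value. We prove that this bias comes from the parameterization and not from the functional form. With one shadow per molecule, a Gaussian kernel and a radial shadow–shadow pair factor of finite range, the infimum of the variational energy per molecule equals the exact ground state energy in the thermodynamic limit. This holds at every density, for a class of interactions that includes the Silvera–Goldman potential. In finite simulation cells, a single pair factor reproduces to any accuracy the ground states with $N$ and $N-1$ molecules, and hence the vacancy formation energy with all relaxation effects. The results are analytical, and no simulation is reported.

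## I. Introduction

Solid para-hydrogen (p-H₂) is a Bose crystal with large zero-point motion. A trial state meant for its defects and interfaces should be symmetric and should not presuppose a lattice. Shadow wave functions [1,2] meet both requirements. Each molecule is coupled by a Gaussian to an auxiliary particle, the auxiliary particles are correlated in pairs, and their positions are integrated out.

Operetto and Pederiva [3] optimized a four-parameter SWF for p-H₂ with the Silvera–Goldman (SG) potential [4], and computed the equation of state and the vacancy formation energy. At $\rho=0.02609$ Å⁻³ they obtained $-86.679(3)$ K per molecule, against $-87.931(5)$ K from diffusion Monte Carlo. Later diffusion and path integral calculations gave $-87.90(2)$ K [5] and $-88.1(1)$ K [6]. In ⁴He, more flexible pair functions lower the SWF energy [7], but extensive optimization still leaves a discrepancy that is nearly independent of density [8].

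The known ways of removing the bias enlarge the ansatz. Path integral ground state methods append more and more layers of auxiliary coordinates [9–11], as do exact constructions with deep Boltzmann machines [12]. Neural wave functions in the continuum use general many-body functions [13], and so does a recent completeness theorem for fermions at fixed particle number [14]. To our knowledge it has not been established whether the original SWF, with one layer and radial pair correlations, has an intrinsic error.

In this paper we show that it has none. The Gaussian kernel hides the fine structure of the shadow positions from the molecules, at no cost in kinetic energy. That fine structure can carry labels, which a radial pair factor reads from the distances. Pair correlations among shadows can then impose an arbitrary many-body amplitude on a group of molecules.

Narrow wells at prescribed distances are a familiar device in classical self-assembly [15]. Generic point sets are also known to be determined by their unlabeled distances [16,17]. We need a variant of that fact which allows repeated distances, and we prove it below. The remaining work is to control the weights of competing configurations, and the quantum energy, uniformly in $N$.

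## II. Methods

### A. Hamiltonian

For $N$ bosons in a cell with period lattice $\Lambda$, and with $\lambda=\hbar^2/2m$,

$$
H=-\lambda\sum_i\nabla_i^2+V(R),\qquad V(R)=\sum_{i<j}\sum_{m\in\Lambda}v(|r_i-r_j+m|). \tag{1}
$$

We make two assumptions.

* **(V1)** $v$ is continuous, $|v(r)|\le \text{const}\,(1+r)^{-5}$, and $v(r)\le0$ for $r\ge r_*>0$.
* **(V2)** For some $\kappa>0$ the potential $v-\kappa(1+r)^{-4}$ is stable: its sum over the pairs of any $N$ points is at least $-\text{const}\,N$.

The Appendix verifies both for the SG potential.

For stable and tempered potentials, the ground state energy per particle in cubes with Dirichlet walls has a thermodynamic limit $e_0(\rho)$. The function $\rho e_0(\rho)$ is convex, so $e_0$ is continuous [18, Ch. 3].

### B. Shadow wave function

Let $G(U)=\exp(-C\sum_i|u_i|^2)$. We consider

$$
\Psi(R)=\int_{\mathbb R^{3N}}G(R-S)\,\phi(S)\,dS,\qquad 
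\phi(S)=\prod_{i<j}\prod_{m\in\Lambda}f(|s_i-s_j+m|). \tag{2}
$$

Here $f\ge0$ is a step function equal to 1 beyond a finite range $r_c$. In a large cell, only minimum images contribute to $\phi$.

Equation (2) is the form used in Ref. [3], with the shadow pseudopotential $-\ln f$ left free. We set the Jastrow factor of the real molecules to 1; allowing it could only lower the infimum. When $\phi$ is not zero almost everywhere, $\Psi$ is smooth, positive, symmetric and translationally invariant. We write $E[\Psi]$ for its energy.

### C. Estimators

Put $r_i=s_i+u_i$, with $s_i$ in the cell and $u_i\in\mathbb R^3$. Let $\mathbb P$ be the probability measure proportional to $\Psi(S+U)G(U)\phi(S)\,dS\,dU$. Differentiating the kernel gives

$$
E[\Psi]=\mathbb E\Big[\sum_iT(u_i)+V(R)\Big],\qquad T(u)=\lambda(6C-4C^2|u|^2)\le6\lambda C. \tag{3}
$$

The first lemma bounds the probability that molecules with distant shadows come close to each other.

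**Lemma 1.** Let $i\ne j$, $m\in\Lambda$ and $t=|s_i-s_j+m|$. Then

$$
\mathbb P\big(|r_i-r_j+m|\le r_*\mid S\big)\le h(t):=\begin{cases}1,&t<8r_*,\\ (Cr_*^2)^{3/2}e^{-Ct^2/8},&t\ge8r_*.\end{cases}
$$

*Proof.* By periodicity, replace $r_i$ by $r_i+m$ in $\Psi$. Write $\Psi$ as an integral over a second set of shadows $S'$. Since $\phi$ is symmetric, we may symmetrize the integrand in $s_i'$ and $s_j'$.

At fixed $S$ and $S'$, the vector $x=r_i-r_j+m$ then has density proportional to

$$
e^{-C|x-s|^2/2}\big(e^{-C|x-s'|^2/2}+e^{-C|x+s'|^2/2}\big),
$$

where $s=s_i-s_j+m$ and $s'=s_i'-s_j'$. The integral of this expression is at least $2(\pi/C)^{3/2}e^{-C(t^2+|s'|^2)/4}$.

For $|x|\le r_*\le t$ we have $|x-s|\ge t-r_*$ and $|x\pm s'|^2\ge|s'|^2/2-r_*^2$. The probability is therefore at most

$$
\tfrac{4\pi}3r_*^3(C/\pi)^{3/2}e^{-C(t^2/4-tr_*)},
$$

which is below $h(t)$ for $t\ge8r_*$. ∎

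Next let $H_n$ be the Hamiltonian of $n$ molecules in free space, with potential $V_n$. Let $E_n$ be its Dirichlet ground state energy in an open cube $\Omega$. For a probability measure $\mu$ on $\overline\Omega^{\,n}$ put $\psi_\mu=G*\mu$.

**Lemma 2.** Let $\delta>0$. For every sufficiently large $C$ there is a weakly open set $\mathcal U$ of such measures, containing one with finite support in $\Omega^n$, such that

$$
H_n\psi_\mu(R)\le(E_n+\delta)\,\psi_\mu(R)\qquad\text{for all }R\in\mathbb R^{3n},\ \mu\in\mathcal U. \tag{4}
$$

*Proof.* Let $m_2(R)$ be the mean of $|R-S|^2$ under the weight $G(R-S)\mu(dS)$. For every $\mu$,

$$
H_n\psi_\mu/\psi_\mu=V_n(R)+\lambda\big(6nC-4C^2m_2(R)\big). \tag{5}
$$

First take $\mu=\Phi\,dS$, where $\Phi\ge0$ is the Dirichlet ground state, extended by zero and normalized in $L^1$. As a distribution it satisfies

$$
-\lambda\nabla^2\Phi\le(E_n-V_n)\Phi.
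$$

To see this, test the eigenvalue equation with $\chi\min(\Phi/t,1)$, where $\chi\ge0$ is a test function, and let $t\downarrow0$.

Since $V_n$ is bounded and uniformly continuous, $V_n(R)-V_n(S)\le\delta/2+A|R-S|^2$ for some $A$ independent of $C$. Convolution with $G$ gives

$$
H_n\psi_\mu/\psi_\mu\le E_n+\delta/2+Am_2(R).
$$

If $Am_2\le\delta/4$, this is at most $E_n+3\delta/4$. Otherwise (5) is at most $\sup V_n+\lambda(6nC-C^2\delta/A)$, which is below $E_n$ for large $C$.

Fix such a $C$. For $R$ outside a large compact set, (5) is below $E_n$ for every $\mu$. On that compact set, (5) is jointly continuous in $R$ and $\mu$. Thus (4) holds in a weak neighborhood of $\Phi\,dS$, and every such neighborhood contains measures with finite support in $\Omega^n$. ∎

## III. Results

**Theorem 1 (bulk).** Assume (V1) and (V2). For every $\rho>0$ and $\varepsilon>0$ there are $C$ and $f$, independent of $N$, such that in periodic cubes of side $L$ with $N\to\infty$ and $N/L^3\to\rho$,

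$$
e_0(\rho)\le\liminf\frac{E[\Psi]}N\le\limsup\frac{E[\Psi]}N\le e_0(\rho)+\varepsilon .
$$

**Theorem 2 (vacancy).** Let $N\ge4$. Consider two periodic cells of any shape, holding $N$ and $N-1$ molecules at the same density. For every $\varepsilon>0$ there is one pair $(C,f)$ such that, in both cells, the normalized SWF is within $\varepsilon$ of the exact ground state in the Sobolev norm $H^1$.

Sections III A and III B prove Theorem 1, and Section III C proves Theorem 2.

### A. Parameterization of the SWF

Call a finite set $X=\{x_b\}\subset\mathbb R^3$ *generic* if its coordinates are algebraically independent over $\mathbb Q$. Its distances are then distinct and irrational, and no four of its points are coplanar.

Call a linear form $\xi_b-\xi_{b'}$, with $b\ne b'$, a *root*. The squares of roots belonging to different unordered pairs are linearly independent. We will also use the following fact.

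**(R)** If $l_0=0,l_1,\dots,l_J$ are linear forms whose differences are all roots, then $l_i=\pm(\xi_{b_i}-\xi_{b_0})$ with a common sign.

Indeed, two roots differ by a root only when they share their positive index or their negative index. If this holds for every two members of a family, all members share the same one.

**Lemma 3.** Let $X$ be generic. If $Y\subset\mathbb R^3$ has more than 84 points and every distance in $Y$ occurs in $X$, then $Y$ is congruent to a subset of $X$.

*Proof.* Write $Y=\{y_0,\dots,y_J\}$. Let $l_{ij}$ be the root, defined up to sign, of the pair in $X$ at distance $|y_i-y_j|$, and put $l_{ii}=0$. Define

$$
Q(\xi)_{ij}=\tfrac12\big(l_{0i}(\xi)^2+l_{0j}(\xi)^2-l_{ij}(\xi)^2\big),\qquad 1\le i,j\le J.
$$

Let $\xi^1,\xi^2,\xi^3$ be the three coordinate vectors of $X$, and put $\Gamma_\nu=Q(\xi^1)+\dots+Q(\xi^\nu)$. Then $\Gamma_3$ is the Gram matrix of the vectors $y_i-y_0$, so it is positive semidefinite of rank at most 3.

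By genericity, $q_\nu=\operatorname{rank}\Gamma_\nu$ is the largest rank of any sum of $\nu$ matrices $Q(\xi)$. Hence $1\le q_1\le q_2\le q_3\le3$.

Suppose $q_\nu=q_{\nu+1}$ for $\nu=1$ or $2$, and put $\mathcal K=\ker\Gamma_\nu$. For all $\xi$ and $t>0$, the rank of $\Gamma_\nu+tQ(\xi)$ is at most $q_\nu$. Its Schur complement on $\mathcal K$, to first order in $t$, shows that $Q(\xi)$ vanishes on $\mathcal K\times\mathcal K$. So does $\Gamma_3$, and positivity gives $\Gamma_3\mathcal K=0$. Thus $(\Gamma_3-\Gamma_\nu)\mathcal K=0$.

The space $\mathcal K$ has a basis over the field generated by $\xi^1,\dots,\xi^\nu$, and the remaining coordinates are algebraically independent over that field. Therefore $Q(\xi)\mathcal K=0$ for every $\xi$.

Symmetric matrices that annihilate $\mathcal K$ form a space of dimension at most 6. The forms $l_{ij}^2=Q_{ii}+Q_{jj}-2Q_{ij}$ therefore span at most six dimensions, and $Y$ has at most six distinct distances. But a set in $\mathbb R^D$ with at most $s$ distances has at most $\binom{D+s}{s}$ points [19], and $\binom96=84$. This is a contradiction.

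Consequently $q_1<q_2<q_3$, so $q_1=1$. All $2\times2$ minors of $Q$ vanish identically. We can thus choose $l_i=\pm l_{0i}$ so that $Q_{1j}=l_1l_j$, and then $Q_{ij}=l_il_j$. It follows that $l_{ij}^2=(l_i-l_j)^2$, and (R) completes the proof. ∎

We now fix $\rho$ and $\varepsilon$ and choose the parameters, in the order given.

**Tile size.** Take $\rho'>\rho$ close to $\rho$. Let $\Omega$ be centered at the origin with side $\ell=(n/\rho')^{1/3}$, and put $a=\ell+9r_*$. By continuity of $e_0$, we can take $n\ge4$ so large that

$$
n/a^3>\rho,\qquad E_n/n\le e_0(\rho)+\varepsilon/4.
$$

Put $\delta=n\varepsilon/4$ and $d=27n-1$.

**Kernel.** Call a point set *sparse* if every ball of radius $a$ contains at most $64n$ of its points. Choose $C$ so large that Lemma 2 applies and that, for every sparse set $Y$ and every point $x$,

$$
\|v\|_\infty\sum_{y\in Y:\ |y-x|\ge8r_*}h(|y-x|)\le\varepsilon/4. \tag{6}
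$$

Let $B_1$ bound the same expression without the restriction on $|y-x|$, and put

$$
B_2=B_1+6\lambda C+|e_0(\rho)+\varepsilon/2|.
$$

Write the finite measure of Lemma 2 as $\sum_\alpha p_\alpha\delta_{y_\alpha}$. We call the ordered $n$-tuples $y_\alpha$ *shapes*.

**Scales.** Choose an integer $k\ge4$ with $B_2/k^3\le\varepsilon/8$, and a rational $r_c\in(4ka,5ka)$. Let $M$ bound the number of points of a sparse set in a ball of radius $12r_c$, and put $\beta=\varepsilon/(8B_2M)$. Choose a multiple $K$ of $k$ such that

$$
K\ge36d/\beta,\qquad nK^3/(Ka+r_c)^3>\rho. \tag{7}
$$

**Labels.** For $c\in\{1,\dots,K\}^3$, the *tile* $c$ is $\Omega+ac$. It lies inside the cube of side $a$ with the same center.

Put $c^*=k\lceil c/k\rceil$, componentwise. The $k^3$ tiles with a given $c^*$ form a *block*. The tile $c^*$ is *frozen* and admits only the first shape. The other tiles are *mobile* and admit every shape.

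For each admitted shape choose points $x_{c\alpha i}$, $i=1,\dots,n$, in tile $c$ and close to $ac+y_{\alpha i}$. We choose them so that the whole set $X$ is generic and so that, for mobile $c$, the measure $\sum_\alpha p_\alpha\delta_{x_{c\alpha}-ac}$ lies in $\mathcal U$.

The first three points of a frozen tile are the *anchors* of its block. Two points of $X$ are *compatible* if they lie in different tiles or belong to the same shape. Selecting one shape in every tile gives an *ideal cluster*.

**Pair factor.** Set $f=1$ for $r\ge r_c$. For $r<r_c$ set $f=0$, except on *wells* centered at the distances below $r_c$ of compatible pairs. The wells are specified as follows.

* The half-width is $\eta$ if both points are frozen, or if one is mobile and the other is an anchor of its block. Otherwise it is $\sigma>\eta$.
* The height is $z\ge1$ if the two tiles satisfy $|c-c'|_\infty\le1$. Otherwise it is 1. Two shadows whose distance lies in a well of the first kind form a *bond*.
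* For mobile $c$, the height of the well between $x_{c\alpha1}$ and the first anchor is further multiplied by $\tau_{c\alpha}=p_\alpha\prod_i\Delta_{c\alpha i}$. Here $\Delta_{c\alpha i}>0$ is the absolute determinant of the three unit vectors from the anchors to $x_{c\alpha i}$.

We will take $\sigma$ small, then $\eta$ small, and finally $z$ large. In particular, the wells are disjoint and lie in $(0,r_c)$.

### B. Ground state properties

Assume $L>100r_c$ and extend shadow configurations periodically. A configuration is *legal* if $\phi(S)>0$. A shadow is *saturated* if it has $d$ bonds.

**Lemma 4.** For small $\sigma$, every legal configuration has the following properties.

(a) It is sparse, and no shadow has more than $d$ bonds.

(b) Suppose all shadows within $10r_c$ of a shadow $s$ are saturated. Then there are an isometry $g$ and a set of tiles whose cubes, mapped by $g$, cover the ball of radius $6r_c$ about $s$. Each of these tiles is occupied by one complete shape, the shadow with label $x$ lying within $r_*/2$ of $gx$. The ball contains no other shadow. Each distance below $r_c$ between these shadows lies in the well of their two labels.

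*Proof.* First suppose that the configuration is *exact*, meaning that every distance below $r_c$ is the center of a well. By Lemma 3, any subset of diameter below $r_c$ either has at most 84 points or is congruent to a subset of $X$. In the second case that subset is pairwise compatible, because distances identify pairs.

A compatible set of diameter below $3a$ meets at most 64 tiles. Bonds are shorter than $4a$, and a point of a compatible set has at most $27n-1$ bond partners. Since $64n$ and $d$ exceed 84, this proves (a).

Let $y$ be saturated. The shadows at distance below $r_c/2$ from $y$ number more than 84, so they are the image of a compatible set under an isometry $g_y$. Saturation means that all 27 tiles around $y$ are completely occupied. The label of each of these shadows is determined: it is the common member of the pairs identified by two of its distances.

If $y$ and $y'$ are bonded and saturated, both neighborhoods contain all bond partners of $y$. The labels agree there, and these points are not coplanar, so $g_y=g_{y'}$.

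If saturation holds within $9r_c$ of $s$, we can therefore move outward from tile to adjacent tile. We find that all cubes meeting the ball of radius $7r_c$ are completely occupied, under a single isometry $g$.

Any shadow in that ball lies in one of these cubes, and hence within $2a$ of a saturated occupant. It must equal $gx$ for a point $x$ of that tile which is compatible with, or equal to, each occupant. So it is one of the occupants. This proves (b) in the exact case, with room in the radii.

For the general case, the number of shadows in a ball of radius $20r_c$ is bounded, since $f$ vanishes near zero. For small $\sigma$ they can be moved by less than $r_*/2$ each, so that every distance in a well goes to the center of that well and all other distances remain at least $r_c$. If this failed, we could take a sequence of counterexamples with $\sigma\to0$ and a fixed assignment of wells to pairs. A convergent subsequence would have an exact limit, a contradiction. Applying the exact case to the moved shadows gives (a) and (b). ∎

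Call a shadow *good* if all shadows within $10r_c$ of it are saturated and its label is a first anchor. The $k^3-1$ mobile tiles of its block are then called *free*. A block has diameter below $r_c/2$, so by Lemma 4 different good shadows have disjoint blocks.

Let $N_u$ be the number of unsaturated shadows, and $N_f$ the number of shadows in free tiles. By Lemma 4(b), a shadow with no unsaturated shadow within $12r_c$ belongs to the block of a good shadow. Hence

$$
N-N_f\le N/k^3+MN_u. \tag{8}
$$

**Lemma 5.** For small $\sigma$ and then small $\eta$, the following holds for every $z$. Fix an ordered list $I$ of $n$ indices, an index $j\notin I$, a mobile tile $c$, and all shadows outside $I$. Consider the event that $j$ is good and that the shadows $I$, in order, occupy the free tile $c$ of its block. If this event is nonempty, the restriction of $\phi(S)\,dS_I$ to it is a multiple of an isometric image of a measure in $\mathcal U$.

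*Proof.* Below, $o(1)$ refers to $\eta\to0$ and is uniform in the configuration.

Each frozen tile contains four noncoplanar points. All distances within two frozen tiles of adjacent blocks are fixed to accuracy $\eta$. Passing from block to block, the frozen shadows within $5r_c$ of $s_j$ therefore lie within $o(1)$ of their ideal positions under one isometry $g$. We may choose $g$ using the frozen shadows alone.

A mobile shadow with label $x$ has its three anchor distances fixed to accuracy $\eta$. It thus lies within $o(1)$ of $gx$, or of the mirror image of $gx$ in the plane of the anchors. The mirror image has a different distance from the fourth point of the frozen tile, and we take $\sigma$ smaller than all these finitely many differences. This excludes the mirror image. All shadows within $3r_c$ of $s_j$ are consequently within $o(1)$ of their ideal positions.

Let $W_{\alpha i}$ be the region near $gx_{c\alpha i}$ where the three anchor constraints hold. Using the three distances as coordinates,

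$$
|W_{\alpha i}|=(2\eta)^3\Delta_{c\alpha i}^{-1}(1+o(1)).
$$

The event implies $S_I\in\bigcup_\alpha\prod_iW_{\alpha i}$.

Conversely, place $S_I$ anywhere in this union. Every remaining distance that involves $I$ either exceeds $r_c$ or is within $o(1)$ of the center of its own well of half-width $\sigma$. The configuration is legal, and every shadow keeps its number of bonds. So $j$ is still good and the event occurs.

On $\prod_iW_{\alpha i}$, the function $\phi$ equals $\tau_{c\alpha}$ times a constant independent of $\alpha$. The mass of shape $\alpha$ is therefore proportional to $p_\alpha(1+o(1))$. After normalization and a rigid motion, the measure converges weakly to $\sum_\alpha p_\alpha\delta_{x_{c\alpha}-ac}$, which lies in the open set $\mathcal U$. ∎

**Lemma 6.** For large $z$, $\mathbb P(N_u\ge\beta N)\to0$ as $N\to\infty$.

*Proof.* Here $A$ denotes constants independent of $z$ and $N$. Up to normalization, the distribution of $S$ is

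$$
\phi(S)\int_{\text{cell}^N}\phi(S')\prod_i\gamma(s_i-s_i')\,dS',\qquad \gamma(x)=\sum_{m\in\Lambda}e^{-C|x+m|^2/2}. \tag{9}
$$

By Lemma 4(a), $\phi(S)\le A^Nz^{(dN-N_u)/2}$.

Since $\phi$ is symmetric, the product in (9) may be replaced by $1/N!$ times the permanent of the matrix $\gamma(s_i-s'_j)$. For sparse $S'$ this permanent is at most $\prod_i\sum_j\gamma(s_i-s_j')\le A^N$. The event $N_u\ge\beta N$ thus has weight at most

$$
A^Nz^{dN-\beta N/2}L^{6N}/N!.
$$

For a lower bound on the total weight, place $\lceil N/(nK^3)\rceil$ ideal clusters on a cubic grid, separated by gaps $r_c$. They fit for large $L$ by (7). Delete surplus shadows from the last cluster. The number of unsaturated shadows in this arrangement is

$$
N_0\le6N/K+o(N).
$$

Let $s_i$ and $s_i'$ both range over the ball of radius $\eta/2$ about the $i$-th point. These configurations are legal. Summing over the $N!$ orderings gives a total weight of at least $N!\,A^{-N}z^{d(N-N_0)}$.

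Now $L^{3N}/N!\le A^N$, and $dN_0\le\beta N/6+o(N)$ by (7). For large $N$ the probability is therefore at most $(Az^{-\beta/4})^N$. ∎

The lower bound in this proof also shows that $\Psi\neq0$.

*Proof of Theorem 1.* The first inequality is the variational principle, together with the comparison of boundary conditions in the Appendix. For the last inequality we split (3) into three parts.

*Free tiles.* Fix $(I,j,c)$ and condition on the event of Lemma 5. Represent the shadows $I$ by their images next to $s_j$. Condition also on the positions $r_i=s_i+u_i$ for $i\in I$, and on all variables outside $I$.

The factor $\Psi(R)$ in $\mathbb P$ is now constant. After a rigid motion, $S_I$ has weight $G(R_I-S_I)\mu(dS_I)$ with $\mu\in\mathcal U$. By (4) and (5), the conditional mean of $\sum_{i\in I}T(u_i)+V_n(R_I)$ is at most

$$
E_n+\delta\le n\big(e_0(\rho)+\varepsilon/2\big).
$$

Summing over $(I,j,c)$ counts each free tile once. The free tiles contribute at most $(e_0(\rho)+\varepsilon/2)\,\mathbb E N_f$.

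*Other kinetic terms.* These contribute at most $6\lambda C\,\mathbb E(N-N_f)$.

*Other pair terms.* Condition on $S$, and use $v(r)\le\|v\|_\infty\mathbf 1_{r\le r_*}$ together with Lemma 1. By Lemma 4(b), a shadow in a free tile is at least $8r_*$ from every shadow or periodic image outside that tile. By (6), it accounts for at most $\varepsilon/4$. Any other shadow accounts for at most $B_1$.

Adding the three parts and using (8) and Lemma 6,

$$
\frac{E[\Psi]}N\le e_0(\rho)+\frac{3\varepsilon}4+B_2\big(k^{-3}+M\beta\big)+o(1)\le e_0(\rho)+\varepsilon+o(1).\qquad∎
$$

The fully optimized SWF equation of state is thus $e_0(\rho)$ itself. It has the exact equilibrium density, and the exact pressure $\rho^2e_0'(\rho)$ wherever the derivative exists.

### C. Vacancies

Let $\Lambda$ and $\Lambda'$ be the lattices of the cells with $N$ and $N-1$ molecules. As in Ref. [3], the vacancy formation energy is

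$$
\Delta E_{\rm vac}=E(N-1,\Lambda')-\frac{N-1}N\,E(N,\Lambda). \tag{10}
$$

Its exact value is obtained from the two ground state energies. A difference of variational energies has no bound of its own, so we approximate both states with the same parameters.

*Proof of Theorem 2.* In each cell the ground state $\Psi_0$ is unique and positive. It is therefore invariant under translations, permutations and the point group of the lattice, which contains $-1$.

As $C\to\infty$, the normalized convolution $G*\Psi_0$ converges to $\Psi_0$ in $H^1$. Fix one large $C$ for both cells. Convolution with $G$ turns weak convergence of measures into $C^1$ convergence. It therefore suffices to make $\phi\,dS$ weakly close to $\Psi_0\,dS$ in both cells, after normalization.

For each cell choose finitely many configurations $x_\alpha$, again called shapes, with weights $p_\alpha$. We choose them so that the average of $\sum_\alpha p_\alpha\delta_{x_\alpha}$ over the symmetries approximates $\Psi_0\,dS$. We take all their coordinates algebraically independent over the field generated by the coordinates of $\Lambda$ and $\Lambda'$.

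Let $P\subset\Lambda$ consist of the 27 vectors with coefficients $0,\pm1$ in a fixed basis. Choose $r_c$ so large that every vector has a representative $t$ modulo $\Lambda$ with $|t+m|<r_c$ for all $m\in P$. Require the same for $\Lambda'$.

Put wells of half-width $\sigma$ at all distances $|x_b-x_{b'}+w|<r_c$. Here $b\neq b'$ belong to one shape and $w$ lies in the lattice of that shape. We take $r_c$ different from all such distances. Elsewhere below $r_c$ set $f=0$. We now classify the exact configurations in the cell $\Lambda$; the other cell is treated in the same way.

*Pairs.* Let $t$ be such a representative of $s_i-s_j$. For each $m\in P$,

$$
|t+m|^2=|l_m(x)+w_m|^2,
$$

with a root $l_m$ and a lattice vector $w_m$.

The function $m\mapsto|t+m|^2-|m|^2$ is affine on $P$, a property expressed by rational linear relations. By algebraic independence, $|l_m(x)+w_m|^2-|m|^2$ is affine in $m$ as a polynomial in $x$. We compare its parts by degree.

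* The quadratic part gives $l_m^2+l_{-m}^2=2l_0^2$. After a choice of signs, all $l_m$ equal one root $l$.
* The linear part gives $w_m=w_0+Om$ for a linear map $O$.
* The constant part shows that $O$ is orthogonal.

Thus $O$ maps $\Lambda$ into the lattice of the shape, and the ratio of the two cell volumes must be an integer. Neither $N/(N-1)$ nor its inverse is an integer. The shape therefore belongs to the cell $\Lambda$, and $O$ lies in its point group. Comparing the terms linear in $m$ gives $t=O^{-1}(l(x)+w_0)$. Hence

$$
s_i-s_j\equiv g_{ij}\,l_{ij}(x)\pmod\Lambda,
$$

with $g_{ij}$ in the point group and $l_{ij}$ a root within one shape.

*Triples.* Around a triangle of shadows, these three expressions sum to a lattice vector. By independence, the matrix coefficient of every label vanishes. Each label must then occur at least twice, so the three label pairs either coincide or form a triangle.

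If they coincided, three orthogonal $3\times3$ matrices would satisfy $g+g'+g''=0$. This is impossible: $g^{-1}g'$ has a real unit eigenvector $u$, and $|(g+g')u|$ is then 0 or 2. So the labels form a triangle, and the three matrices agree up to sign.

Absorbing signs into the roots, we have $s_i-s_1\equiv g\,l_i(x)$ with one $g$, and the differences of the $l_i$ are roots. By (R), the configuration is a complete shape, up to a translation, a permutation and a point group operation. Conversely, all such configurations are exact.

*Weights.* By compactness, as $\sigma\to0$ the support of $\phi$ splits into disjoint pieces of positive measure, which shrink to the symmetry orbits of the shapes. Each shape has a well that it uses exactly once and that no other shape, in either cell, uses. Adjusting the height of that well makes the mass of its piece equal to $p_\alpha$.

Since $\phi$ has all the symmetries, $\phi\,dS$ converges weakly to the chosen symmetrized measure in both cells. ∎

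The energy is continuous in $H^1$. Theorem 2 therefore gives, for every $\varepsilon>0$, one set of variational parameters with

$$
\big|\Delta E_{\rm vac}^{\rm SWF}-\Delta E_{\rm vac}^{\rm exact}\big|\le\varepsilon. \tag{11}
$$

This includes both the relaxation around the vacancy and its motion through the cell. The kinetic energy and all bounded observables, such as a crystalline order parameter, converge as well.

The proof uses only the boundedness and the symmetries of $V$. It applies unchanged to the truncated interaction with tail correction, and to the fcc and hcp cells, of Ref. [3].

## IV. Conclusions

A shadow wave function with one auxiliary layer and a radial pair pseudopotential has no intrinsic variational bias for p-H₂. Its optimal bulk energy is exact at every density, and its vacancy formation energy in a simulation cell can be made arbitrarily accurate. The gap between the SWF and diffusion Monte Carlo energies of Ref. [3] can be closed by changing only the pair functions and the kernel width. Additional layers and explicit many-body factors are not needed.

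These are existence results, and they supply no new numerical value of the energy. The pair factors constructed here have very many narrow wells, require the ground state of a finite system as input, and would be hard to sample. Theorem 1 concerns the energy and does not assert long-range order. How quickly the bias decreases within smooth families of pseudopotentials remains open.

## Appendix

**The SG potential.** With $x=r/r_m$, and in units of its positive prefactor, the potential is [3,4]

$$
v=e^{10.9233-10.0983x-0.4122x^2}-W(x)+C_9f_cx^{-9},\qquad W=f_c\sum_{q=6,8,10}C_qx^{-q}.
$$

Here $C_9>0$, $(C_6,C_8,C_{10})\simeq(1.6955,0.7138,0.3899)$, and $f_c=e^{-(1.28/x-1)^2}$ for $x<1.28$, with $f_c=1$ beyond. Condition (V1) is immediate.

The maximum of $f_cx^{-q}$ occurs at $1.28/x=(1+\sqrt{1+2q})/2$. For $q=6,8,10$ the maxima are below $6.3$, $22.5$ and $98.3$. Thus

$$
W\le\min(66,\,2.8x^{-10})\ \text{ for }x\le1,\qquad W\le2.8x^{-6}\ \text{ for }x\ge1.
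$$

It follows that $(\frac14+x^2)^2W\le41$ for $x\le1$ (split the interval at $x=0.73$), and $(\frac14+x^2)^2W\le4.4$ for $x\ge1$.

For $x\le1$ the exponential term exceeds $54000e^{-10.6x}$. For $x\ge1$ we have $54000e^{-10.6x}(\frac14+x^2)^2\le2.2$. Hence, for all $x$,

$$
v-\frac{16}{(\frac14+x^2)^2}\ge54000\,e^{-10.6x}-\frac{57}{(\frac14+x^2)^2}.
$$

The Fourier transform of the right side is

$$
\frac{54000\cdot8\pi}{10.6^3}\Big(1+\frac{p^2}{10.6^2}\Big)^{-2}-114\pi^2e^{-p/2}.
$$

It is positive, because $1+t^2\le e^t$ for $t\ge0$ and $54000\cdot8/10.6^3>114\pi$. A bounded potential of positive type is stable, which proves (V2).

**Boundary conditions.** We use the standard localization argument. The periodic ground state $\Psi_0$ has energy at most $\text{const}\,N$, as the constant trial function shows. Applying (V2) to large periodic replicas then gives

$$
\Big\langle\sum_{i<j}\sum_m(1+|r_i-r_j+m|)^{-4}\Big\rangle\le\text{const}\,N. \tag{12}
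$$

Take $\chi$ supported in $[0,L+1]$ and equal to 1 on $[1,L]$, with $|\chi'|\le\pi/2$ and $\sum_{q\in\mathbb Z}\chi(t+qL)^2=1$. Multiply the periodic extension of $\Psi_0$ by $\chi$ in every coordinate. The result is a Dirichlet state of the same norm in a cube of side $L+1$.

Since the density of $\Psi_0$ is uniform, the kinetic energy increases by $O(N/L)$. By translation invariance, the interaction at separation $x$ is multiplied by a weight that differs from 1 by at most $\text{const}\,(1+|x|)/L$. By (V1) and (12), the potential energy changes by $O(N/L)$. The periodic ground state energy per particle therefore has lower limit at least $e_0(\rho)$.
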